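# Ohm's law on a block: a short proof of the hydrodynamic limit for exclusion with bond disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato proved that the one-dimensional symmetric exclusion process with conductances $c_k$ converges to the heat equation with diffusion constant $1/\alpha$ when the resistances $1/c_k$ have mean $\alpha\in(0,\infty]$. For $\alpha=\infty$ she needed an extra condition. We give one short proof of both cases, without the extra condition. Currents through adjacent bonds differ by at most one particle, so a block of bonds acts as a single resistor. This gives Fick's law directly.

## 1. The theorem

Fix positive numbers $(c_k)_{k\in\mathbb Z}$. Let $\eta(t)\in\{0,1\}^{\mathbb Z}$ be the exclusion process in which $\eta_k$ and $\eta_{k+1}$ are exchanged at rate $c_k$. The resistance between sites $a\le b$ is
$$R(a,b)=\sum_{a\le k<b}\frac1{c_k}.$$
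Our only assumption on the environment is that, for some $\alpha\in(0,\infty]$,
$$\lim_{n\to\infty}\frac{R(\lfloor nx\rfloor,\lfloor ny\rfloor)}{n(y-x)}=\alpha\qquad\text{for all }x<y. \tag{A}$$

Put $D=1/\alpha\in[0,\infty)$. Let $P_t$ be the semigroup of $\partial_t\rho=D\,\partial_x^2\rho$, that is, convolution with the centred Gaussian law of variance $2Dt$. It is the identity if $D=0$. Write $\langle f,g\rangle=\int_{\mathbb R}fg\,dx$ and
$$\pi^n_t(\varphi)=\frac1n\sum_{k\in\mathbb Z}\varphi(k/n)\,\eta_k(n^2t).$$

**Theorem.** *Assume* (A). *Let $\rho_0\in L^1_{\rm loc}(\mathbb R)$, and let $\mu_n$ be initial laws under which $\pi_0^n(\varphi)\to\langle\rho_0,\varphi\rangle$ in probability for every $\varphi\in C_c(\mathbb R)$. Then, for every $T>0$ and $\varphi\in C_c(\mathbb R)$,*
$$\lim_{n\to\infty}\mathbb E_{\mu_n}\sup_{0\le t\le T}\big|\pi^n_t(\varphi)-\langle P_t\rho_0,\varphi\rangle\big|=0 .$$

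The hypothesis gives $0\le\langle\rho_0,\varphi\rangle\le\int\varphi$ for $\varphi\ge0$. Hence $0\le\rho_0\le1$ almost everywhere.

### Previous proofs

Nagy [N] proved the fixed-time limit for bounded i.i.d. conductances with $E[c_0^{-4}]<\infty$. Faggionato [F1, Theorems 1 and 2] proved it under (A) when $\alpha<\infty$, and under a stronger condition (H) when $\alpha=\infty$. Her proof reduces the particle system to a single random walk. It then studies that walk through Stone's representation [S] as a space-time change of Brownian motion.

The simplest previous proof that I know is that of Jara and Landim [JL2, Section 3]. It treats $\alpha<\infty$ and is stated for product initial laws. They correct each test function by the environment, correct it again to restore compact support, and prove that the result converges in $\ell^1$. They then prove tightness by Aldous's criterion, identify the limit points, and invoke uniqueness of weak solutions.

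Both methods have been extended to much more general media [GJ, J, F2, F3], with a homogenization theorem for the random walk as input. In particular, [F3] gives convergence uniformly in time, and allows $D=0$, for stationary ergodic environments satisfying moment conditions.

### What is new

The main contribution is the proof. It uses no random walk or homogenization theorem, no corrected test functions, no tightness argument and no uniqueness theorem. It does not distinguish finite from infinite $\alpha$. Once the process is constructed, the only probabilistic estimate is Doob's inequality for a finite sum of compensated Poisson integrals.

The statement also strengthens that of [F1]. Condition (H) is removed, convergence is uniform on bounded time intervals, and the initial laws are tested only against $C_c(\mathbb R)$. Section 3 checks that the results of [F1] follow.

The ingredients have precedents. Comparing the current through one bond with an average of currents is a standard device for tagged particles [RV, JL1]. The weights $1/c_k$ are the increments of the harmonic coordinate, which underlies both [F1] and [JL2]. Nagy uses Duhamel's formula with the semigroup of the disordered walk, whereas we need only the Gaussian one. The simplification comes from averaging currents over a block of length $\varepsilon n$, normalized by that block's own resistance. The environment then enters only through the ratio in (A).

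## 2. Proof

We use the usual graphical construction, as in [F1]. Take independent Poisson processes $N_k$ of rates $c_k$, independent of $\eta(0)$, and exchange $\eta_k$ and $\eta_{k+1}$ whenever $N_k$ jumps.

This is well defined. Since $\alpha>0$, the sequence $c_k$ does not tend to infinity in either direction, so $\sum_{k>0}e^{-c_kt}=\sum_{k<0}e^{-c_kt}=\infty$. By the second Borel–Cantelli lemma, the bonds with $N_k(t)=0$ almost surely cut $\mathbb Z$ into finite intervals.

### Step 1. Ohm's law on a block

The net number of particles that have crossed from $k$ to $k+1$ by time $t$ is
$$J_k(t)=\int_0^t(\eta_k-\eta_{k+1})(s-)\,dN_k(s).$$
Conservation of particles says that
$$\eta_k(t)-\eta_k(0)=J_{k-1}(t)-J_k(t). \tag{1}$$
In particular, $|J_k(t)-J_{k-1}(t)|\le1$.

**Lemma.** *Let $a<b$ be integers and $R=R(a,b)$. For every initial law and every $\tau>0$,*
$$\mathbb E\sup_{t\le\tau}\Big|J_a(t)-\frac1R\int_0^t(\eta_a-\eta_b)(s)\,ds\Big|\le b-a-1+2\sqrt{\tau/R}. \tag{2}$$

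*Proof.* Write $J_k(t)=c_k\int_0^t(\eta_k-\eta_{k+1})(s)\,ds+M_k(t)$. The $M_k$ are integrals of predictable processes bounded by $1$ against independent compensated Poisson processes. They are therefore orthogonal martingales with $\mathbb E M_k(t)^2\le c_kt$.

Multiply by $1/(Rc_k)$ and sum over $a\le k<b$. The time integrals telescope:
$$\sum_{a\le k<b}\frac{J_k(t)}{Rc_k}=\frac1R\int_0^t(\eta_a-\eta_b)(s)\,ds+\sum_{a\le k<b}\frac{M_k(t)}{Rc_k}.$$
The left side is a convex combination of $J_a(t),\dots,J_{b-1}(t)$, so it is within $b-a-1$ of $J_a(t)$. The last sum is a martingale with second moment at most $\sum_{a\le k<b} t/(R^2c_k)=t/R$. Doob's $L^2$ inequality gives (2). ∎

### Step 2. The density almost solves the heat equation

Fix $T$ and write $\|X\|_*=\mathbb E_{\mu_n}\sup_{t\le T}|X(t)|$. Define the rescaled density, its time integral, and the rescaled current:
$$u_n(t,x)=\eta_{\lfloor nx\rfloor}(n^2t),\qquad U_n(t,x)=\int_0^tu_n(s,x)\,ds,\qquad j_n(t,x)=\frac1nJ_{\lfloor nx\rfloor}(n^2t).$$
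For $f\in C_c(\mathbb R)$ we have, uniformly in time and in the configuration,
$$|\pi_t^n(f)-\langle u_n(t),f\rangle|\le\int|f(\lfloor nx\rfloor/n)-f(x)|\,dx\longrightarrow0. \tag{3}$$

The error in the weak form of the heat equation is
$$W_n(t,f)=\langle u_n(t)-\rho_0,f\rangle-D\langle U_n(t),f''\rangle .$$
Since $|u_n-\rho_0|\le1$ and $0\le U_n\le T$,
$$\|W_n(\cdot,f)\|_*\le\|f\|_1+DT\|f''\|_1. \tag{4}$$
We claim that
$$\|W_n(\cdot,f)\|_*\longrightarrow0\qquad\text{for every Schwartz function }f. \tag{5}$$

By (4), linearity and a smooth cutoff, it suffices to treat $f\in C_c^\infty$. Summing (1) by parts gives $\pi^n_t(f)-\pi^n_0(f)=\langle j_n(t),f'\rangle$. The variables $\pi_0^n(f)$ are uniformly bounded, so they converge to $\langle\rho_0,f\rangle$ in mean. With (3), this yields
$$W_n(t,f)=\langle j_n(t),f'\rangle-D\langle U_n(t),f''\rangle+o(1),$$
where $o(1)$ tends to zero in $\|\cdot\|_*$.

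Fix $\varepsilon>0$ and write $\nabla_hg(x)=(g(x+h)-g(x))/h$. Since $\langle\nabla_\varepsilon U_n,f'\rangle=-\langle U_n,\nabla_{-\varepsilon}f'\rangle$, the last display becomes
$$W_n(t,f)=\langle j_n(t)+D\nabla_\varepsilon U_n(t),f'\rangle+D\langle U_n(t),\nabla_{-\varepsilon}f'-f''\rangle+o(1). \tag{6}$$

For $n\ge1/\varepsilon$, take $a=\lfloor nx\rfloor$ and $b=\lfloor n(x+\varepsilon)\rfloor$, and put $D_n(x)=n\varepsilon/R(a,b)$. Apply (2) with $\tau=n^2T$ and divide by $n$. The result is Fick's law at scale $\varepsilon$:
$$\big\|j_n(\cdot,x)+D_n(x)\nabla_\varepsilon U_n(\cdot,x)\big\|_*\le\varepsilon+2\sqrt{\frac{T D_n(x)}{n\varepsilon}}. \tag{7}$$
Replacing $D_n(x)$ by $D$ on the left costs at most $|D_n(x)-D|\,T/\varepsilon$.

By (A), $D_n(x)\to D$ for every $x$. Moreover, $D_n$ is uniformly bounded on the support of $f$ for large $n$. Indeed, for $x$ in that support, $[x,x+\varepsilon]$ contains one of finitely many intervals $[i\varepsilon/2,(i+1)\varepsilon/2]$, and (A) applies to each of them.

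Integrate (7) against $|f'(x)|\,dx$ and use dominated convergence. From (6) we obtain
$$\limsup_{n\to\infty}\|W_n(\cdot,f)\|_*\le\varepsilon\|f'\|_1+DT\,\|\nabla_{-\varepsilon}f'-f''\|_1 .$$
Letting $\varepsilon\downarrow0$ proves (5).

### Step 3. Duhamel's formula

Let $\varphi\in C_c^\infty$ and $t\le T$. For $0\le s\le t$ set
$$g_s=P_{t-s}\varphi,\qquad F(s)=\langle\rho_0,g_s\rangle+D\langle U_n(s),g_s''\rangle .$$
Each $g_s$ is a Schwartz function, and $\partial_sg_s=-Dg_s''$. Along each trajectory $F$ is absolutely continuous, and for almost every $s$,
$$F'(s)=-D\langle\rho_0,g_s''\rangle+D\langle u_n(s),g_s''\rangle-D^2\langle U_n(s),g_s''''\rangle=D\,W_n(s,g_s'').$$
Also $F(0)=\langle P_t\rho_0,\varphi\rangle$ and $F(t)=\langle u_n(t),\varphi\rangle-W_n(t,\varphi)$. Integrating $F'$ and replacing $s$ by $t-s$ gives
$$\langle u_n(t)-P_t\rho_0,\varphi\rangle=W_n(t,\varphi)+D\int_0^tW_n(t-s,P_s\varphi'')\,ds .$$
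Therefore
$$\mathbb E_{\mu_n}\sup_{t\le T}|\langle u_n(t)-P_t\rho_0,\varphi\rangle|\le\|W_n(\cdot,\varphi)\|_*+D\int_0^T\|W_n(\cdot,P_s\varphi'')\|_*\,ds .$$
By (4), the integrand is at most $\|\varphi''\|_1+DT\|\varphi''''\|_1$. The right side thus tends to zero by (5) and dominated convergence.

Since $|u_n(t)-P_t\rho_0|\le1$, approximation in $L^1$ extends the convergence of the left side to every $\varphi\in C_c(\mathbb R)$. Together with (3), this proves the Theorem. ∎

## 3. Comparison with the hypotheses of [F1]

This section is not used in the proof above.

**Finite $\alpha$.** Theorem 1 of [F1] assumes that $R(0,k)/k$ and $R(-k,0)/k$ both tend to $\alpha\in(0,\infty)$. Adding or subtracting these partial sums gives (A). Its assumption on the initial laws includes ours, and its conclusion follows from ours by Markov's inequality.

**Infinite $\alpha$.** Theorem 2 of [F1] assumes condition (H), which includes the following requirement. For $x\in\mathbb Q$ and $\ell>0$, put $m_n=\lfloor nx\rfloor$ and $R_n=R(m_n,m_n+\lfloor n\ell\rfloor)$. Then there are integers $b_n\ge0$ such that
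$$\frac{b_n+1}{n}\cdot\frac{R_n}{n}\to\infty,\qquad\limsup_{n\to\infty}\frac{R(m_n,m_n+b_n)}{R_n}\le\frac12. \tag{8}$$
The second relation forces $b_n+1\le n\ell$ for large $n$, so the first gives $R_n/n\to\infty$. Every nonempty open interval contains such an interval $[x,x+\ell]$. Hence (A) holds with $\alpha=\infty$, and Theorem 2 of [F1] is contained in the case $D=0$ of our Theorem.

**Condition (H) is strictly stronger than (A) with $\alpha=\infty$.** Let $1/c_k=k^2$ when $k$ is a power of $2$, and $1/c_k=1+\sqrt{|k|}$ otherwise. Then $1/c_k\to\infty$ as $|k|\to\infty$, so (A) holds with $\alpha=\infty$.

Take $x=\ell=1$ and $n=2^i$. Then $R_n=n^2+O(n^{3/2})$, and the first bond alone contributes $n^2$. The second relation in (8) forces $b_n=0$ for large $i$. The expression in the first relation then tends to $1$ along these $n$, so (H) fails.

**Random environments.** Let $(c_k)$ be any positive stationary ergodic sequence, and put $\alpha=E[1/c_0]\in(0,\infty]$. Then (A) holds almost surely. For $\alpha<\infty$ this follows from Birkhoff's theorem. For $\alpha=\infty$, apply the finite case to the resistances $\min(1/c_k,m)$ and let $m\to\infty$.

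The Theorem therefore holds for almost every such environment, with no moment assumption. This includes Proposition 1 of [F1], on i.i.d. resistances in the domain of attraction of a stable law of index less than one.
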